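\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tK}{\tilde{\mathcal{K}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof of the Cappell-Lee-Miller gluing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Cappell-Lee-Miller theorem on the low eigenspaces of a Dirac operator on a manifold with a long neck. We prove it in Nicolaescu's form, which allows exponentially decaying perturbations and a $\mathbb{Z}_2$-grading. Apart from textbook elliptic theory, the only tool is the one-dimensional Sobolev inequality, with $\partial_t-D$ in place of $\partial_t$. The error terms come out exponentially small.
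\end{abstract}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $N$ be a closed oriented Riemannian manifold, possibly disconnected, and let $D$ be a self-adjoint Dirac-type operator on a bundle $E\to N$. Let $M_1(\infty)$ and $M_2(\infty)$ be oriented Riemannian manifolds, each the union of a compact core and a cylindrical end, $[0,\infty)\times N$ for the first and $(-\infty,0]\times N$ for the second. It is convenient to treat them together, so we put
\[
X=M_1(\infty)\sqcup M_2(\infty),\qquad X(s)=\{\tau\le s\},
\]
where $\tau=|t|$ on the ends and $\tau=0$ on the cores.

Over $X$ we are given a bundle $\hat E$ with an inner product and a formally self-adjoint Dirac-type operator $\hat D$. On both ends $\hat E$ is the pullback of $E$ and
\[
\hat D=J(\partial_t-D),
\]
where $J=-J^*=-J^{-1}$ is Clifford multiplication by $dt$. Self-adjointness forces $JD=-DJ$, so the spectrum of $D$ is symmetric. We write $\cH=\ker D$, and $\gamma$ for the least positive eigenvalue of $D$. We are also given a smooth self-adjoint endomorphism $\hat B$ of $\hat E$ such that
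\[
|\hat B|\le Ce^{-\lambda\tau}\quad\text{for some } C,\lambda>0,
\]
and we set $\hat D_\infty=\hat D+\hat B$.

Fix a smooth function $\eta:\mathbb{R}\to[0,1]$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[3/4,\infty)$. For $r>0$ put $\eta_r=\eta(\tau-r)$ and $\ell=2r+3$. In $X(r+2)$ identify $(t,x)\in[r+1,r+2]\times N$ with the point $(t-\ell,x)$ of the other end. The result is a closed manifold $M(r)$, and $\hat D+\eta_r\hat B$ descends to a self-adjoint elliptic operator $\cD_r$ on it. The two ends merge into a {\em neck} $[0,\ell]\times N$, in which the slice $-s$ of the second end has become the slice $\ell-s$.

Cutting $M(r)$ across the middle of the neck gives $X(\ell/2)$. In this way $\tau$ is defined on $M(r)$, and sections over $M(r)$, extended by zero, are sections over $X$. On $X(r)$ we have $\cD_r=\hat D_\infty$.

The data are {\em super-symmetric} if $\hat E$ carries an orthogonal involution $\sigma$ which anti-commutes with $\hat D$ and $\hat B$ and is given on both ends by one involution of $E$. The latter then commutes with $D$.

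\medskip
\noindent{\bf Main Problem.} {\em Describe the low eigenspaces of $\cD_r$, for large $r$, in terms of solutions on the two pieces.}
\medskip

We state the answer in the language of \cite{Nic}. For $h\in L^2(E)$ let $\hat h$ be the section over $M_i(\infty)$ which equals $h$ on each slice of the end and vanishes on the core. A section $u$ over $M_i(\infty)$ belongs to $L^2_{ex}$ if $u-\hat h\in L^2$ for some $h$. This $h$ is unique and is denoted by $T_\infty u$. The space $L^2_{ex}$ is a Hilbert space with norm
\[
\|u\|_{ex}^2=\|u-\hat h\|_{L^2}^2+\|h\|^2_{L^2(E)}.
\]
The same symbol denotes the direct sum norm for sections over $X$. Let $K_i$ be the space of $L^2_{ex}$ solutions of $\hat D_\infty k=0$ on $M_i(\infty)$, and let $L_i=T_\infty K_i$. We will see that $K_i$ is finite dimensional and that $L_i\subset\cH$. Define
\[
\Delta:K_1\oplus K_2\to\cH,\quad \Delta(k_1\oplus k_2)=T_\infty k_1-T_\infty k_2,\qquad \cK_\infty=\ker\Delta .
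\]

Two maps relate $M(r)$ to $X$. The {\em splitting map} $S_r$ restricts a smooth section over $M(r)$ to $X(r)$ and continues it along each end by its value on the slice $\tau=r$. The {\em gluing map} $\Psi_r$ sends an element $k\in\cK_\infty$, with common limit $h$, to the smooth section over $M(r)$ given by
\[
\Psi_rk=k\ \text{ on the cores},\qquad \Psi_rk=h+\eta_r(k-h)\ \text{ on the neck}.
\]

For subspaces $U,V$ of a Hilbert space set, as in \cite{Kato},
\[
\hat\delta(U,V)=\sup_{u\in U,\ \|u\|\le1}\dist(u,V),\qquad
\gap(U,V)=\max\big(\hat\delta(U,V),\hat\delta(V,U)\big).
\]
A family of linear maps $f_r$ is an {\em asymptotic map} from $U_r$ to $V_r$ if $\hat\delta(f_rU_r,V_r)\to0$ as $r\to\infty$. A sequence of such maps is {\em asymptotically exact} if, at each term, the gap between the incoming range and the outgoing kernel tends to $0$.

For $\hat B=0$ the following theorem is due to Cappell, Lee and Miller \cite{CLM}; related results appear in the work of Mrowka \cite{Mrow} and Yoshida \cite{Yos}. Parts (a) and (b) are the Main Theorem of Nicolaescu \cite{Nic}, and (c) is the complement stated there just after it.\footnote{References to \cite{Nic} are to the arXiv version. There the term $\cH$ in (b) is printed twice; the intended sequence appears in Remark 2.5 of that paper. It is also assumed there that $J\hat B$ anti-commutes with $J$, which we do not need.}

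\medskip
\noindent{\bf Main Theorem.} {\em Let $0<\delta<\min(\gamma,\lambda)$, and let $c(r)$ satisfy
\[
c(r)=o(1/r),\qquad c(r)\ge c_0e^{-\delta r}\qquad\text{as } r\to\infty
\]
for some $c_0>0$. Let $\tK_r$ be the span of the eigensections of $\cD_r$ with eigenvalues in $[-c(r),c(r)]$.

\smallskip
\noindent{\rm(a)} $S_r$ is an asymptotic map from $\tK_r$ to $K_1\oplus K_2$.

\smallskip
\noindent{\rm(b)} The sequence
\[
0\to\tK_r\xrightarrow{\ S_r\ }K_1\oplus K_2\xrightarrow{\ \Delta\ }\cH\to\cH/(L_1+L_2)\to0
\]
is asymptotically exact. If the data are super-symmetric, its terms are $\mathbb{Z}_2$-graded, its maps are even, and its even and odd parts are asymptotically exact.

\smallskip
\noindent{\rm(c)} $\Psi_r$ is an asymptotic map from $\cK_\infty$ to $\tK_r$. If $P_r$ and $P_\infty$ are the orthogonal projections onto $\tK_r$ and $\cK_\infty$, then}
\[
\|(P_\infty S_r)(P_r\Psi_r)-{\rm id}_{\cK_\infty}\|+\|(P_r\Psi_r)(P_\infty S_r)-{\rm id}_{\tK_r}\|\to0 .
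\]

The closest earlier argument is that of \cite{Nic}, itself a simplification of \cite{CLM}. It uses the glued sections to bound $\dim\tK_r$ from below, and a compactness argument to prove convergence in $L^2_{ex}$. That convergence is the hard part, and the equation on the neck does not by itself imply it (Remark \ref{rem:example}).

We let the two tools trade places. Glued sections solve the equation up to an exponentially small error, so they give the convergence at once. Compactness is then needed only to bound $\dim\tK_r$ from {\em above}, and for a dimension count we may choose the norm. We choose the largest $L^2$ norm of a slice. Comparing it with the $L^2$ norm costs a factor $\sqrt\ell$, the Sobolev inequality costs another, and the hypothesis $c(r)=o(1/r)$ absorbs exactly these two factors.

The simplification lies in this arrangement, and the tools themselves are classical. The gluing map comes from \cite{CLM,Nic}, separation of variables from \cite{APS}, and arguments by contradiction for uniform estimates are standard in gluing theory. We do not use unique continuation, the Fredholm theory of \cite{LMc}, the Lagrangian property of $L_i$, or pointwise bounds on solutions. Other approaches to long necks rest on scattering theory \cite{Mu,PW,Gri}, on a surgery calculus \cite{HMM}, or on the construction of a Fredholm inverse \cite{Lan}. They give finer spectral information or cover more operators, but need much more machinery.

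Section 1 states the Sobolev inequality, whose brief proof is in the Appendix, and deduces the decay of extended solutions. Section 2 proves the Main Theorem. Section 3 records the eigenvalue estimates that follow, including that of Chen \cite{Chen}.

\tableofcontents

\section{First order estimates along a cylinder}

We quote only the following standard facts about a first order elliptic operator $\mathcal{L}$ with smooth coefficients; see \cite[Chapter III]{LM}.

\medskip
\noindent$\bullet$ Weak solutions of $\mathcal{L}u=0$ are smooth. If $u_n$ and $\mathcal{L}u_n$ are bounded in $L^2_{loc}$, then a subsequence of $u_n$ converges in $L^2_{loc}$ (the interior estimate and Rellich's theorem).

\noindent$\bullet$ If the manifold is closed and $\mathcal{L}$ is formally self-adjoint, then $L^2$ has an orthonormal basis of smooth eigensections, and only finitely many of them have eigenvalue in a given bounded interval.
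\medskip

We write $\|\cdot\|$ for the $L^2$ norm over a whole manifold, $u(t)$ for the restriction of $u$ to $\{t\}\times N$, and $|u(t)|_N$ for its norm in $L^2(E)$. The orthogonal projection of $L^2(E)$ onto $\cH$ is $\Pi$. Fix $\beta$ with
\[
\delta<\beta<\min(\gamma,\lambda).
\]
Constants $C$ may depend on $\beta$ and the fixed data, but not on $r$, $t$ or the sections involved.

\begin{proposition}[Neck Inequality]\label{prop:neck}
Let $u$ be a smooth section over $[a,b]\times N$ and let $f=\partial_tu-Du$. Then
\begin{equation}\label{eq:zero}
|\Pi u(b)-\Pi u(a)|_N\le\int_a^b|f(s)|_N\,ds .
\end{equation}
If $a+1\le t\le b-1$ and $I=[a,a+1]\cup[b-1,b]$, then
\begin{align}
|u(t)|_N&\le\int_a^b|f(s)|_N\,ds+\int_I|u(s)|_N\,ds,\label{eq:sob}\\
|u(t)-\Pi u(t)|_N&\le\int_a^be^{-\gamma|t-s|}|f(s)|_N\,ds+\int_Ie^{-\gamma|t-s|}|u(s)|_N\,ds.\label{eq:perp}
\end{align}
\end{proposition}

This takes the place of the Key Estimate of \cite{Nic}. On the cylinder $Z=[t-1,t+1]\times N$, inequality (\ref{eq:sob}) gives
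\begin{equation}\label{eq:slice}
|u(t)|_N\le\sqrt2\,\big(\|u\|_{L^2(Z)}+\|f\|_{L^2(Z)}\big).
\end{equation}

\begin{corollary}\label{cor:decay}
A solution of $\hat D_\infty k=0$ on $M_i(\infty)$ lies in $K_i$ if and only if $|k(t)|_N$ is bounded. In that case $T_\infty k\in\cH$ and
\begin{equation}\label{eq:decay}
|k(t)-T_\infty k|_N\le Ce^{-\beta|t|}\|k\|_{ex}\qquad(|t|\ge2).
\end{equation}
\end{corollary}

\noindent{\bf Proof.} Reversing $t$ replaces $D$ by $-D$, so we may take $i=1$. On the end, $f=\partial_tk-Dk=J\hat Bk$. Put $m=\sup_{t\ge1}|k(t)|_N$. If $k\in K_1$, then $m\le C\|k\|_{ex}$ by (\ref{eq:slice}).

Now assume only that $m<\infty$, so that $|f(s)|_N\le Cme^{-\lambda s}$ for $s\ge1$. By (\ref{eq:zero}), $\Pi k(t)$ has a limit $h\in\cH$, and $|\Pi k(t)-h|_N\le Cme^{-\lambda t}$. Apply (\ref{eq:perp}) on $[1,b]$ and let $b\to\infty$. Since $e^{-\gamma|t-s|}\le e^{-\beta(t-s)}$, we get for $t\ge2$
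\[
|k(t)-\Pi k(t)|_N\le Cm\int_1^\infty e^{-\beta(t-s)}e^{-\lambda s}\,ds+m\int_1^2e^{-\beta(t-s)}\,ds\le Cme^{-\beta t}.
\]
Thus $k\in K_1$, $T_\infty k=h$, and (\ref{eq:decay}) holds. $\Box$

\section{Proof of the Main Theorem}

Throughout, $r$ is large; in particular $r\ge2$ and $c(r)\le1$. Every smooth section $\psi$ over $M(r)$ satisfies on the neck
\begin{equation}\label{eq:neck}
|\partial_t\psi-D\psi|_N\le|\cD_r\psi|_N+Ce^{-\lambda\tau}|\psi|_N .
\end{equation}
Put $\Gamma_r=P_r\Psi_r:\cK_\infty\to\tK_r$. We show that $S_r\Gamma_r$ is close to the identity, and then that $\Gamma_r$ is onto.

\medskip
\noindent{\bf Step 1.} {\em For all $k\in\cK_\infty$,}
\begin{equation}\label{eq:step1}
\|S_r\Gamma_rk-k\|_{ex}\le\ve_r\|k\|_{ex},\qquad \ve_r=C\sqrt r\,e^{-\beta r}/c(r).
\end{equation}
Note that $\ve_r\to0$ exponentially, because $\beta>\delta$.

For any smooth $\phi$ over $M(r)$, the definitions give
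\[
\|S_r\phi\|_{ex}\le\|\phi\|+(1+\sqrt r)\big(|\phi(r)|_N+|\phi(\ell-r)|_N\big).
\]
Hence, by (\ref{eq:slice}) and (\ref{eq:neck}),
\begin{equation}\label{eq:S}
\|S_r\phi\|_{ex}\le C\sqrt r\,\big(\|\phi\|+\|\cD_r\phi\|\big).
\end{equation}

Let $k\in\cK_\infty$ have norm $1$ and common limit $h\in\cH$. Since $\hat D_\infty k=0$ and $Dh=0$, the section $\cD_r\Psi_rk$ is supported in $r\le\tau\le r+1$, where it equals
\[
\big((\partial_t\eta_r)J-\eta_r(1-\eta_r)\hat B\big)(k-h).
\]
So $\|\cD_r\Psi_rk\|\le Ce^{-\beta r}$ by (\ref{eq:decay}). The section $\phi=\Psi_rk-\Gamma_rk$ is the component of $\Psi_rk$ belonging to the eigenvalues outside $[-c(r),c(r)]$. Therefore
\begin{equation}\label{eq:phi}
c(r)\|\phi\|\le\|\cD_r\phi\|\le\|\cD_r\Psi_rk\|\le Ce^{-\beta r},
\end{equation}
and (\ref{eq:S}) gives $\|S_r\phi\|_{ex}\le C\sqrt r\,e^{-\beta r}/c(r)$. Finally, $\Psi_rk=k$ on $X(r)$, so $S_r\Psi_rk-k$ vanishes on $X(r)$ and equals $k(\pm r)-k(t)$ for $\pm t\ge r$. By (\ref{eq:decay}) its $L^2_{ex}$ norm is at most $C\sqrt r\,e^{-\beta r}$. Adding the last two bounds proves (\ref{eq:step1}).

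In particular $\Gamma_r$ is injective for large $r$, so $\cK_\infty$ is finite dimensional. So is $K_i$, because the kernel of $T_\infty:K_i\to\cH$ lies in $\cK_\infty$.

\medskip
\noindent{\bf Step 2.} {\em For large $r$, $\dim\tK_r\le\dim\cK_\infty$.}

Let $W$ be the Hilbert space of sections over $X$ with norm $\|u\|_W=\|e^{-\lambda\tau/2}u\|$. It contains $\cK_\infty$. For a smooth section $\psi$ over $M(r)$ put
\[
m(\psi)=\max\Big(\|\psi\|_{L^2(X(1))},\ \max_{1\le t\le\ell-1}|\psi(t)|_N\Big).
\]
Then
\begin{equation}\label{eq:two}
\|\psi\|\le\sqrt\ell\;m(\psi),\qquad m(\psi)\le\sqrt\ell\,\|\cD_r\psi\|+C\|\psi\|_W .
\end{equation}
The first inequality is clear. The second is (\ref{eq:sob}) on $[0,\ell]$, followed by (\ref{eq:neck}) and the Cauchy-Schwarz inequality.

Suppose that $\dim\tK_r>\dim\cK_\infty$ along a sequence $r\to\infty$. Then we can choose $\psi_r\in\tK_r$ with $m(\psi_r)=1$ which is orthogonal to $\cK_\infty$ in $W$. By the first inequality in (\ref{eq:two}),
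\begin{equation}\label{eq:small}
\sqrt\ell\,\|\cD_r\psi_r\|\le\sqrt\ell\,c(r)\|\psi_r\|\le\ell\,c(r)\to0 .
\end{equation}
On each compact subset of $X$, therefore, $\psi_r$ is bounded in $L^2$ and $\hat D_\infty\psi_r\to0$ in $L^2$. A subsequence converges in $L^2_{loc}$ to a solution $k=k_1\oplus k_2$ of $\hat D_\infty k=0$. By (\ref{eq:slice}) applied to $\psi_r-k$, it also converges on each slice with $\tau\ge1$. So $|k(t)|_N\le1$ on these slices, and $k_i\in K_i$ by Corollary \ref{cor:decay}.

Fix $s\ge1$. By (\ref{eq:zero}) on $[s,\ell-s]$, together with (\ref{eq:neck}) and (\ref{eq:small}),
\[
|\Pi\psi_r(s)-\Pi\psi_r(\ell-s)|_N\le\ell\,c(r)+Ce^{-\lambda s}.
\]
Letting $r\to\infty$ gives $|\Pi k_1(s)-\Pi k_2(-s)|_N\le Ce^{-\lambda s}$. Letting $s\to\infty$ then gives $k\in\cK_\infty$.

The slices of $\psi_r$ are uniformly bounded and $e^{-\lambda|t|}$ is integrable, so $\psi_r\to k$ in $W$. Thus $k$ is also orthogonal to $\cK_\infty$ in $W$, and hence $k=0$. Now (\ref{eq:small}) and the second inequality in (\ref{eq:two}) give $m(\psi_r)\to0$, which contradicts $m(\psi_r)=1$.

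\medskip
\noindent{\bf Conclusion.} Take $r$ so large that $\ve_r\le1/2$ and Step 2 applies. Then $\Gamma_r$ is an isomorphism, so the elements of $\tK_r$ are the sections $\Gamma_rk$. By (\ref{eq:step1}), $S_r$ is injective on $\tK_r$ and
\begin{equation}\label{eq:gap}
\gap(S_r\tK_r,\cK_\infty)\le\frac{\ve_r}{1-\ve_r}\le2\ve_r .
\end{equation}
This proves (a), and asymptotic exactness at $\tK_r$ and at $K_1\oplus K_2$. The rest of the sequence is exact by definition.

In the super-symmetric case $\sigma$ anti-commutes with $\cD_r$ and $\hat D_\infty$, and the interval $[-c(r),c(r)]$ is symmetric. So $\sigma$ acts on every term of the sequence and commutes with $S_r$, $\Delta$, $\Psi_r$ and $P_r$. Thus $\Gamma_r$ is an isomorphism on the even and odd parts separately, and (\ref{eq:gap}) holds for each. This completes (b).

For (c), inequality (\ref{eq:step1}) gives $\|P_\infty S_r\Gamma_r-{\rm id}\|\le\ve_r$. By the definition of $\Psi_r$, and by (\ref{eq:step1}) and (\ref{eq:S}),
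\[
\|\Gamma_rk\|\le\|\Psi_rk\|\le C\sqrt r\,\|k\|_{ex},\qquad
\|k\|_{ex}\le2\|S_r\Gamma_rk\|_{ex}\le C\sqrt r\,\|\Gamma_rk\| .
\]
Hence $\Gamma_rP_\infty S_r-{\rm id}=\Gamma_r(P_\infty S_r\Gamma_r-{\rm id})\Gamma_r^{-1}$ has norm at most $Cr\ve_r$ on $\tK_r$. With (\ref{eq:phi}), the same bounds give $\hat\delta(\Psi_r\cK_\infty,\tK_r)\le C\ve_r$. All these quantities tend to $0$. $\Box$

\begin{remark}\label{rem:example}{\rm
The size of an eigenvalue and the equation on the neck cannot give compactness in $L^2_{ex}$. Let $h\in\cH$ be a unit vector, $\mu=r^{-5/4}$, and $u_r(t)=e^{-\mu tJ}h$. Then $J(\partial_t-D)u_r=\mu u_r$ with $\mu=o(1/r)$, and $|u_r(t)|_N=1$. However,
\[
\int_0^r|u_r(t)-u_r(r)|_N^2\,dt=\int_0^r4\sin^2(\mu s/2)\,ds\sim\sqrt r/3 .
\]
If we continue $u_r$ by its value at $t=r$ and normalize it in $L^2_{ex}$, it tends to $0$ locally while keeping norm $1$. So the convergence asserted in \cite[Proposition 1.4]{Nic} needs a stronger hypothesis than the one given there. The theorem is unaffected, because such eigenvalues do not occur on $M(r)$, as the next section shows.}
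\end{remark}

\section{Applications}

The proof gives the size of the small eigenvalues and the rate of convergence. Put $d=\dim\cK_\infty$.

\begin{corollary}\label{cor:gap}
There is $\kappa>0$ with the following property. If $0<\alpha<\min(\gamma,\lambda)$ and $r$ is large, then $\cD_r$ has exactly $d$ eigenvalues in $[-\kappa/r,\kappa/r]$, counted with multiplicity, and they lie in $[-e^{-\alpha r},e^{-\alpha r}]$. Moreover, for every $c(r)$ as in the Main Theorem,
\[
\gap(S_r\tK_r,\cK_\infty)=O(e^{-\alpha r}).
\]
\end{corollary}

\noindent{\bf Proof.} The choice $c(r)=e^{-\alpha r}$ gives $d$ eigenvalues in the smaller interval. If no $\kappa$ worked, there would be $r_n\to\infty$ such that $\cD_{r_n}$ has more than $d$ eigenvalues of absolute value at most $1/(nr_n)$. Step 2 excludes this, since it uses only that $rc(r)\to0$ along the sequence. It follows that any two choices of $c$ give the same space $\tK_r$ for large $r$. Now use (\ref{eq:gap}) with $c(r)=r^{-2}$ and $\beta>\alpha$. $\Box$

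\medskip

When $d=0$ this says that $\|\cD_r^{-1}\|\le r/\kappa$, the estimate of Chen \cite{Chen}. In the super-symmetric case, suppose that $\cK_\infty$ has no odd part. Then neither has $\tK_r$, so $\|\cD_r\phi\|\ge(\kappa/r)\|\phi\|$ for all smooth odd $\phi$. The operator $\cD_r$ from even to odd sections is therefore onto, with a right inverse of $L^2$ norm at most $r/\kappa$; compare \cite[Section 4]{Nic}.

\appendix
\section{Proof of the Neck Inequality}

Since $\Pi D=0$, we have $\partial_t\Pi u=\Pi f$, which gives (\ref{eq:zero}).

For the other two inequalities put $\chi(s)=\min(1,s-a,b-s)$ and $v=\chi u$. Then $v(a)=v(b)=0$, $v(t)=u(t)$, and
\[
F:=\partial_sv-Dv=\chi f+\chi'u,\qquad |F|_N\le|f|_N+\mathbf{1}_I|u|_N .
\]
The components of $v$ and $F$ in the $\mu$-eigenspace of $D$ satisfy $v_\mu'=\mu v_\mu+F_\mu$. Integrating from either end gives
\[
v_\mu(t)=\int_a^te^{\mu(t-s)}F_\mu(s)\,ds=-\int_t^be^{\mu(t-s)}F_\mu(s)\,ds .
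\]
Use the first formula for $\mu\le0$ and the second for $\mu>0$. Then
\[
u(t)=\int_a^bG(t-s)F(s)\,ds,
\]
where $G(\theta)$ acts on the $\mu$-eigenspace as one of the scalars $0$, $\pm e^{-|\mu\theta|}$. Its norm is at most $1$ on $L^2(E)$, which gives (\ref{eq:sob}), and at most $e^{-\gamma|\theta|}$ on $\cH^\perp$, which gives (\ref{eq:perp}). $\Box$

\end{document}
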